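\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Tug-of-war without terminal states]{Short proofs for tug-of-war without terminal states and the Neumann problem for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antunovi\'c, Peres, Sheffield and Somersille showed that the finite horizon values of tug-of-war, with a suitably shifted running payoff, converge uniformly on compact length spaces and on finite graphs with loops. They deduced that the infinity Laplace equation with vanishing Neumann condition is solvable after a shift of its right hand side. We give short self-contained proofs of both results under the original hypotheses. The first comes from choosing an extremal point of a compact subset of the plane, and the second from the semiconvexity of the maximum over a ball as a function of the radius.
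\end{abstract}

\section{Introduction}

\subsection{Background and previous results}
In the tug-of-war game of Peres, Schramm, Sheffield and Wilson \cite{PSSW}, a fair coin decides in each round which of two players moves a token along an edge of a graph. A round that starts at $x$ costs Player II the amount $f(x)$, which goes to Player I. When the graph joins nearby points of a domain and play ends at the boundary, the value of the game approximates a solution of the Dirichlet problem for $-\Delta_\infty u=f$. Armstrong and Smart \cite{AS} developed this connection by finite difference methods, and mixed boundary conditions were treated in \cite{ASS}.

The pure Neumann problem corresponds to a game with no terminal states. Antunovi\'c, Peres, Sheffield and Somersille \cite{APSS} stopped this game after $n$ rounds. Their main results are that, once a constant is subtracted from $f$, the values $u_n$ converge as $n\to\infty$, and that the limits give solutions of the Neumann problem as the step size tends to zero. We know of no other proof of these results. For instance, the general convergence theorem of Lins \cite{Lins} does not apply. It assumes that the orbit is precompact, which is the main difficulty here, and it needs a strict monotonicity (``type K'') that the game operator lacks.

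The convergence proof in \cite{APSS} starts from a martingale estimate. It then uses three separate arguments, which show that subsequential limits are fixed points, that $u_{n+1}-u_n\to0$, and that $(u_n)$ is equicontinuous. The last two follow chains of points backward in time and keep track of exponentially growing errors. We obtain all three facts from Lemma \ref{lem:key}, which compares $u_{n+1}(x)$ with $u_n(y)$ for nearby $x$ and $y$ and uses a single step of the recursion. No probability is needed.

For the limit of small steps, \cite{APSS} uses a marching argument for the Lipschitz bound. It compares the steps $\epsilon$, $2\epsilon$ and $3\epsilon$, and combines this with continuity in $\epsilon$ and the density of $\{2^{-m}3^n\}$. It then invokes consistency and convergence results from \cite{AS}, together with a lemma on cones near the boundary. We derive everything from one inequality, Lemma \ref{lem:second}.

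Several of the ideas we use are not new. That a large increment can be traced back to a minimizing neighbor, where the function is lower, is the mechanism behind \cite[Lemmas 2.6--2.8]{APSS}. (Numbers refer to the arXiv version.) Choosing among the maximizers of a difference one with an extremal value goes back to Le Gruyer and Archer \cite{LA}; see also \cite{ASeasy,AS}. Convexity of $r\mapsto\max_{B(x,r)}u$ is a known characterization of infinity subharmonic functions \cite{ACJ}. It is the basis of \cite{ASeasy} and of \cite{ACJS}, where the differential equation is also recovered from it. Lemma \ref{lem:second} is a discrete inhomogeneous form of this property, closely related to \cite[Lemmas 3.9 and 4.1]{AS}. Further credits accompany the proofs.

Section \ref{sec:discrete} proves the convergence theorem and Section \ref{sec:continuous} the existence theorem. Section \ref{sec:unique}, which neither of them needs, treats uniqueness of the shift.

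\subsection{Setting and notation}
Let $G=(V,E)$ be a connected graph of finite diameter, possibly infinite and possibly with loops, in which every vertex has a neighbor. Write $x\sim y$ for adjacency and $\|\cdot\|$ for the supremum norm. For a bounded running payoff $f\colon V\to\R$ let
\[
Au(x)=\frac12\Big(\sup_{y\sim x}u(y)+\inf_{y\sim x}u(y)\Big)+f(x).
\]
The \emph{game values} with bounded terminal payoff $u_0$ are $u_n=A^nu_0$. This is the dynamic programming principle, and we take it as the definition. The operator $A$ preserves order and commutes with adding constants, so
\begin{equation}\label{eq:nonexp}
\|Au-Av\|\le\|u-v\|.
\end{equation}
Changing the signs of $f$ and $u_0$ changes the sign of every $u_n$.

Now let $(V,d)$ be a compact length space, with closed balls $B(x,r)$. Its \emph{$\epsilon$-adjacency graph} is given by $x\sim y$ if and only if $d(x,y)\le\epsilon$. Any two points of $V$ are joined by a shortest path \cite[Section 2.5]{BBI}. Hence this graph has finite diameter, and
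\begin{equation}\label{eq:meet}
B(x,s)\cap B(y,t)\ne\emptyset\quad\text{whenever } d(x,y)\le s+t .
\end{equation}
For $u\in C(V)$ and $r\ge0$ put
\[
S_ru(x)=\max_{B(x,r)}u,\qquad I_ru(x)=\min_{B(x,r)}u .
\]
By \eqref{eq:meet} we have $S_sS_t=S_{s+t}$, and each point of $B(x,r)$ is within distance $d(x,y)+|r-s|$ of $B(y,s)$. So $S_ru(x)$ and $I_ru(x)$ are continuous in $(x,r)$, and $A$ preserves $C(V)$ when $f$ is continuous. We also write
\[
\Delta^\epsilon_\infty u=\frac{S_\epsilon u+I_\epsilon u-2u}{\epsilon^2},
\qquad
\omega(r)=\max_{d(x,y)\le r}|f(x)-f(y)| .
\]

Finally, let $\Omega\subset\R^N$ be a bounded connected open set with $C^1$ boundary and outer normal $\nu$. The intrinsic path metric $d$ on $\overline\Omega$ satisfies $|x-y|\le d(x,y)\le C_\Omega|x-y|$, and makes $\overline\Omega$ a compact length space. We consider the problem
\begin{equation}\label{eq:pde}
-\Delta_\infty u=f\ \text{ in }\Omega,\qquad \nabla_\nu u=0\ \text{ on }\partial\Omega .
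\end{equation}
Suppose a smooth function $\varphi$ has gradient $p$ and Hessian $H$ at $x$. We set $\Delta_\infty^+\varphi(x)=\langle Hp,p\rangle/|p|^2$ if $p\ne0$. If $p=0$, then $\Delta_\infty^+\varphi(x)$ is the largest eigenvalue of $H$.

\begin{definition}\label{def:visc}
We call $u\in C(\overline\Omega)$ a \emph{viscosity subsolution} of \eqref{eq:pde} if the following holds. Whenever $\varphi$ is smooth near $\overline\Omega$ and $u-\varphi$ has a strict local maximum at $x_0\in\overline\Omega$, either $-\Delta_\infty^+\varphi(x_0)\le f(x_0)$, or $x_0\in\partial\Omega$ and $\nabla_\nu\varphi(x_0)\le0$. It is a \emph{viscosity solution} if in addition $-u$ is a subsolution with $-f$ in place of $f$.
\end{definition}

\subsection{Statements of results}
The theorems below contain Theorems 1.6--1.12 of \cite{APSS}. The two main ones are Theorems \ref{thm:conv} and \ref{thm:exist}.

\begin{theorem}\label{thm:shift}
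Let $G$ be connected and of finite diameter, and let $f$ be bounded. There is a unique $c_f\in[\inf f,\sup f]$ such that $\sup_n\|u_n-nc_f\|<\infty$ for every bounded $u_0$.
\end{theorem}

The number $c_f$ is the \emph{long term advantage} of Player I. By uniqueness, $c_{f+\lambda}=c_f+\lambda$ and $c_{\lambda f}=\lambda c_f$ for $\lambda\in\R$.

\begin{theorem}\label{thm:conv}
Suppose that $G$ is a finite graph with a loop at every vertex, or that $G$ is an adjacency graph and $f,u_0$ are continuous. If $c_f=0$, then the game values $u_n$ converge uniformly.
\end{theorem}

\begin{theorem}\label{thm:fixed}
Suppose that $G$ is a finite graph, or that $G$ is an adjacency graph and $f$ is continuous. Then $Au=u$ has a bounded solution if and only if $c_f=0$. On an adjacency graph the solution can be taken continuous.
\end{theorem}

Write $c_f(\epsilon)$ for the long term advantage on the $\epsilon$-adjacency graph. Theorem \ref{thm:fixed}, applied to the running payoff $\epsilon^2(f-c_f(\epsilon))/2$, provides a continuous solution of
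\begin{equation}\label{eq:step}
-\Delta_\infty^\epsilon v=f-c_f(\epsilon).
\end{equation}

\begin{theorem}\label{thm:limit}
Let $V$ be a compact length space and $f\in C(V)$.
\begin{itemize}
\item[(i)] Let $\epsilon_n\to0$, and let $v_n\in C(V)$ solve \eqref{eq:step} with $\epsilon=\epsilon_n$ and vanish at some point. Then a subsequence of $(v_n)$ converges uniformly to a function with Lipschitz constant at most $2\diam(V)\|f\|$.
\item[(ii)] The limit $\overline c_f=\lim_{r\downarrow0}c_f(r)$ exists, and $|c_f(r)-\overline c_f|\le\omega(2r)$ for all $r>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:exist}
Let $V=\overline\Omega$ and $f\in C(\overline\Omega)$. Every limit obtained in Theorem \ref{thm:limit}(i) is a viscosity solution of \eqref{eq:pde} with right hand side $f-\overline c_f$. In particular, if $\overline c_f=0$, then \eqref{eq:pde} has a viscosity solution with Lipschitz constant at most $C(\Omega)\|f\|$.
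\end{theorem}

\begin{theorem}\label{thm:unique}
If $\Omega$ is also convex, then \eqref{eq:pde} has a viscosity solution only when $\overline c_f=0$.
\end{theorem}

Our proof of Theorem \ref{thm:conv} is by compactness, so it does not give the rates of convergence in \cite[Propositions 2.10 and 2.12]{APSS}.

\section{The discrete case}\label{sec:discrete}

The subadditivity in the next proof is as in \cite{APSS}. In place of the martingale estimate we use a doubling inequality, of the kind that appears in \cite[Lemma 2.13]{APSS} for finite graphs.

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Uniqueness is clear. By \eqref{eq:nonexp} we may take $u_0=0$, and then $\|u_{n+1}-u_n\|\le\|u_1-u_0\|=\|f\|$. Let $m_n=\inf u_n$, $M_n=\sup u_n$ and $v=u_n-m_n\ge0$. For $y\sim x$,
\[
v(y)\le\sup_{z\sim x}v(z)+\inf_{z\sim x}v(z)
=2\big(u_{n+1}(x)-f(x)-m_n\big)\le 2v(x)+4\|f\| .
\]
So $v+4\|f\|$ at most doubles along an edge. As $\inf v=0$, this gives
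\[
M_n-m_n\le 2^{\diam(G)+2}\|f\| .
\]
Applying $A^n$ to $m_k\le u_k\le M_k$ shows that $(M_n)$ is subadditive and $(m_n)$ is superadditive. Hence $km_n\le m_{nk}\le M_{nk}\le nM_k$, and the number $c_f=\inf_{k\ge1}M_k/k$ satisfies $m_n\le nc_f\le M_n$ for all $n$. Therefore $\|u_n-nc_f\|\le M_n-m_n$, and the case $n=1$ gives $\inf f\le c_f\le\sup f$.
\end{proof}

On a finite graph with loops, set $d(x,y)=1$ for $x\ne y$. In both cases of Theorem \ref{thm:conv}, the space $(V,d)$ is then compact, $f$ and all $u_n$ are continuous, and the extrema in the definition of $A$ are attained. Moreover:
\begin{itemize}
\item[(a)] $x\sim y$ whenever $d(x,y)$ is small enough;
\item[(b)] every neighbor of $x$ is within distance $d(x,y)$ of a neighbor of $y$.
\end{itemize}

\begin{lemma}\label{lem:key}
In the setting of Theorem \ref{thm:conv}, for every $\eta>0$ there are $n_0$ and $\delta>0$ such that
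\[
|u_{n+1}(x)-u_n(y)|\le\eta\quad\text{whenever } n\ge n_0 \text{ and } d(x,y)\le\delta .
\]
\end{lemma}

\begin{proof}
Call a sequence of triples $(n,x,y)$ \emph{admissible} if $n\to\infty$ and $d(x,y)\to0$ along it. We suppress the index of the sequence. Let $K\subset\R^2$ be the set of limits of $(u_{n+1}(x),u_n(y))$ along admissible sequences. The set $K$ is closed, and it is nonempty and bounded because $(u_n)$ is bounded by Theorem \ref{thm:shift}. Put
\[
M=\max\{a-b:(a,b)\in K\}.
\]
It suffices to prove $M\le0$, since the same conclusion for $(-u_n)$ gives the other half of the estimate.

Among the points of $K$ with $a-b=M$, choose $(a,b)$ with the smallest $b$, and fix an admissible sequence $(n,x,y)$ that produces it. Let $p$ maximize $u_n$ among the neighbors of $x$, and let $q$ minimize $u_{n-1}$ among the neighbors of $y$. By (b) there are $p'\sim y$ and $q'\sim x$ such that $(n-1,p,p')$ and $(n-1,q',q)$ are admissible. After passing to a subsequence,
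\[
(u_n(q'),u_{n-1}(q))\to(a',b')\in K .
\]
For any choice of neighbors $z\sim x$, the recursion gives
\begin{multline*}
2\big(u_{n+1}(x)-u_n(y)\big)\le\big[u_n(p)-u_{n-1}(p')\big]\\
+\big[u_n(z)-u_{n-1}(q)\big]+2\big(f(x)-f(y)\big).
\end{multline*}
The left side tends to $2M$, the first bracket has upper limit at most $M$, and the last term tends to $0$. Thus
\[
\liminf u_n(z)\ge b'+M .
\]
The choice $z=q'$ gives $a'-b'\ge M$. So $a'-b'=M$, and $b'\ge b$ by the minimality of $b$. The choice $z=y$, which (a) eventually allows, gives $b\ge b'+M$. Hence $M\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Lemma \ref{lem:key} with $x=y$ shows that $\|Au_n-u_n\|\to0$. The lemma also gives $|u_n(x)-u_n(y)|\le2\eta$ for $n\ge n_0$ and $d(x,y)\le\delta$. Since each $u_n$ is uniformly continuous, the bounded sequence $(u_n)$ is equicontinuous. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to some $u$, and then $Au=u$. We conclude as in \cite{APSS}: by \eqref{eq:nonexp} the sequence $\|u_n-u\|$ is nonincreasing, so it tends to $0$.
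\end{proof}

For finite graphs, Theorem \ref{thm:fixed} also follows from nonlinear Perron--Frobenius theory \cite[Theorem 2]{GG}. We include the standard monotone argument.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
A bounded fixed point gives a constant sequence of game values, which forces $c_f=0$. Conversely, let $c_f=0$ and $u_0=0$. On an adjacency graph, $\lim u_n$ is a continuous fixed point. On a finite graph, let $w=\limsup u_n$ pointwise. Letting $n\to\infty$ in $A(\sup_{k\ge n}u_k)\ge\sup_{k>n}u_k$ gives $Aw\ge w$. So $(A^nw)$ is nondecreasing. It is bounded by Theorem \ref{thm:shift}, and its limit is a fixed point.
\end{proof}

\section{The continuous case}\label{sec:continuous}

In this section $V$ is a compact length space, $L=\diam(V)$ and $f\in C(V)$.

\begin{lemma}\label{lem:second}
Let $v\in C(V)$ solve \eqref{eq:step}. For every $x\in V$ and every integer $k\ge1$,
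\[
S_{(k+1)\epsilon}v(x)-2S_{k\epsilon}v(x)+S_{(k-1)\epsilon}v(x)\ge-\epsilon^2\big(S_{k\epsilon}f(x)-c_f(\epsilon)\big).
\]
\end{lemma}

\begin{proof}
Let $y$ maximize $v$ on $B(x,k\epsilon)$. The ball $B(y,\epsilon)$ lies in $B(x,(k+1)\epsilon)$, and by \eqref{eq:meet} it meets $B(x,(k-1)\epsilon)$. Hence $S_\epsilon v(y)\le S_{(k+1)\epsilon}v(x)$ and $I_\epsilon v(y)\le S_{(k-1)\epsilon}v(x)$. Now use \eqref{eq:step} at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(i)]
Let $v\in C(V)$ solve \eqref{eq:step}. By Lemma \ref{lem:second}, the increment $S_{(k+1)\epsilon}v(x)-S_{k\epsilon}v(x)$ drops by at most $2\epsilon^2\|f\|$ when $k$ increases by one. It vanishes for $k=\lceil L/\epsilon\rceil$, because then both balls equal $V$. At $k=0$ we therefore get $S_\epsilon v(x)-v(x)\le2(L+\epsilon)\|f\|\epsilon$. Summing along a shortest path,
\[
|v(x)-v(y)|\le2(L+\epsilon)\|f\|\,\big(d(x,y)+\epsilon\big)\qquad(x,y\in V).
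\]
Since $\epsilon_n\to0$, and each $v_n$ is uniformly continuous and has a zero, $(v_n)$ is bounded and equicontinuous. The Arzel\`a--Ascoli theorem gives the subsequence, and the last display gives the Lipschitz constant.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $v_n$ be as in Theorem \ref{thm:limit}(i), and suppose that $v_n\to u$ uniformly and $c_f(\epsilon_n)\to c$. Fix $x\in V$ and $R>0$, and let $F=S_Rf(x)-c$. Then $t\mapsto S_tu(x)+Ft^2/2$ is convex on $[0,R]$.
\end{lemma}

\begin{proof}
This function is continuous, and it is the uniform limit on $[0,R]$ of the functions $t\mapsto S_tv_n(x)+(S_Rf(x)-c_f(\epsilon_n))t^2/2$. By Lemma \ref{lem:second}, the $n$th of these is convex on the grid $\epsilon_n\mathbb Z\cap[0,R]$.
\end{proof}

The next lemma is the device of maximizing over balls from \cite{ASeasy}.

\begin{lemma}\label{lem:compare}
Let $u\in C(V)$, $r>0$ and $c\in\R$. If
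\begin{equation}\label{eq:mid}
S_{2r}u-2S_ru+u\ge-r^2(S_{2r}f-c)\quad\text{on }V,
\end{equation}
then $c\le c_f(r)+\omega(2r)$.
\end{lemma}

\begin{proof}
The function $w=S_ru$ satisfies $S_rw=S_{2r}u$ and $I_rw\ge u$. So \eqref{eq:mid} gives $-\Delta_\infty^rw\le f+\omega(2r)-c$. Let $v\in C(V)$ solve \eqref{eq:step} with $\epsilon=r$. At a maximum point of $w-v$ we have $-\Delta_\infty^rw\ge-\Delta_\infty^rv=f-c_f(r)$. The two inequalities give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(ii)]
By part (i) and the bound $|c_f(\epsilon)|\le\|f\|$, there are $\epsilon_n$, $v_n$, $u$ and $c$ as in Lemma \ref{lem:convex}. For any $r>0$, convexity at the points $0,r,2r$ with $R=2r$ is exactly \eqref{eq:mid}. Hence $c\le c_f(r)+\omega(2r)$. Changing the signs of $f$, $v_n$, $u$ and $c$, we conclude that $|c-c_f(r)|\le\omega(2r)$ for all $r>0$.
\end{proof}

Lemma \ref{lem:convex} holds at every point of $\overline\Omega$, so it yields the equation and the boundary condition together.

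\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $u$ be such a limit and let $h=f-\overline c_f$. By symmetry it is enough to show that $u$ is a subsolution. Let $u-\varphi$ have a local maximum at $x_0$, and normalize so that $x_0=0$ and $u(0)=\varphi(0)=0$. Let $p$ and $H$ be the gradient and Hessian of $\varphi$ at $0$. If $0\in\partial\Omega$ we may assume that $\langle p,\nu\rangle>0$. We must prove that $\lambda:=\Delta_\infty^+\varphi(0)\ge-h(0)$.

Choose a unit vector $e$ with $p=|p|e$, and fix $\theta>0$. For small $s>0$ the segment from $0$ to $x=-se$ lies in $\overline\Omega$. (If $0\in\partial\Omega$, this holds because $\partial\Omega$ is $C^1$ and $\langle e,\nu\rangle>0$.) Thus $S_su(x)\ge u(0)=0$. Lemma \ref{lem:convex} at the points $0$, $s$ and $R=(1+\theta)s$ now gives
\begin{equation}\label{eq:three}
u(x)+\frac1\theta S_Ru(x)\ge\Big(1+\frac1\theta\Big)S_su(x)-\frac{1+\theta}{2}s^2S_Rh(x)
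\ge-\frac{1+\theta}{2}s^2h(0)+o(s^2).
\end{equation}
Let $z_s$ maximize $z\mapsto\varphi(sz)$ on the Euclidean ball $Z=\{z:|z+e|\le1+\theta\}$. Since $B(x,R)\subset sZ$ and $u\le\varphi$ near $0$, the left side of \eqref{eq:three} is at most
\[
\varphi(-se)+\frac1\theta\varphi(sz_s)
=s|p|\Big(\frac{\langle e,z_s\rangle}{\theta}-1\Big)
+\frac{s^2}{2}\Big(\langle He,e\rangle+\frac{\langle Hz_s,z_s\rangle}{\theta}\Big)+o(s^2).
\]
The first term on the right is nonpositive, because $\langle e,\cdot\rangle\le\theta$ on $Z$. So any limit point $z\in Z$ of $z_s$, as $s\downarrow0$, satisfies
\begin{equation}\label{eq:hess}
\frac{\langle He,e\rangle+\theta^{-1}\langle Hz,z\rangle}{1+\theta}\ge-h(0).
\end{equation}

If $p\ne0$, then $z$ maximizes $\langle p,\cdot\rangle$ on $Z$, since $\varphi(s\,\cdot)/s\to\langle p,\cdot\rangle$ uniformly on $Z$. Hence $z=\theta e$, and the left side of \eqref{eq:hess} equals $\lambda$. If $p=0$, then $\lambda$ is the largest eigenvalue of $H$. As $|z|\le2+\theta$, the left side of \eqref{eq:hess} is at most
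\[
\frac{\lambda+\theta^{-1}(2+\theta)^2\max\{\lambda,0\}}{1+\theta}.
\]
This tends to $\lambda$ as $\theta\to0$ when $\lambda\le0$, and as $\theta\to\infty$ when $\lambda>0$. In every case $\lambda\ge-h(0)$.

The Lipschitz bound follows from Theorem \ref{thm:limit}(i) and $d(x,y)\le C_\Omega|x-y|$.
\end{proof}

\section{Uniqueness of the shift}\label{sec:unique}

In \cite{APSS}, Theorem \ref{thm:unique} is deduced from the perturbation theorem of \cite{ASS}. For completeness we prove what is needed, by the comparison with quadratic cones used in \cite{AS,ASS}. In Definition \ref{def:visc} we may allow maxima that are not strict, and test functions that are smooth only near $x_0$: add $|\cdot-x_0|^4$ and use a cutoff.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Since $\Omega$ is convex, $d$ is the Euclidean distance. Let $u$ be a viscosity solution. Fix $x\in\Omega$, $r>0$ and $F>S_{2r}f(x)$, and put
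\[
g(t)=S_tu(x),\qquad \gamma_b(t)=u(x)+bt-Ft^2/2 .
\]
Define $a$ by $\gamma_a(2r)=g(2r)$. We claim that $g\le\gamma_b$ on $[0,2r]$ whenever $b\ge a$ and $b>0$.

If not, $g-\gamma_b$ has a positive maximum over $[0,2r]$ at some $t_0\in(0,2r)$. We have $\gamma_b'>0$ on $[0,t_0]$. This is clear if $F\le0$. Otherwise it follows from the concavity of $\gamma_b$ and from $\gamma_b(t_0)<g(t_0)\le g(2r)\le\gamma_b(2r)$. Let $y$ maximize $u$ on $B(x,t_0)$. Then $g(|y-x|)=g(t_0)$, so the maximality of $t_0$ forces $|y-x|=t_0$. Consequently $u-\varphi$ has a local maximum at $y$, where $\varphi=\gamma_b(|\cdot-x|)$. But $-\Delta_\infty^+\varphi(y)=F>f(y)$. Moreover $\nabla\varphi(y)$ is a positive multiple of $y-x$, so by convexity $\nabla_\nu\varphi(y)>0$ if $y\in\partial\Omega$. This contradicts Definition \ref{def:visc} and proves the claim.

If $a\le0$, letting $b\downarrow0$ gives $u\le u(x)-F|\cdot-x|^2/2$ on $B(x,2r)$. Testing at the interior point $x$ then gives $F\le f(x)$, which is false. So $a>0$, and
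\[
2g(r)\le2\gamma_a(r)=g(0)+g(2r)+Fr^2 .
\]
Letting $F\downarrow S_{2r}f(x)$, we obtain \eqref{eq:mid} with $c=0$ on $\Omega$, and by continuity on $\overline\Omega$. Lemma \ref{lem:compare} gives $c_f(r)\ge-\omega(2r)$, so $\overline c_f\ge0$. The same argument for $-u$ and $-f$ gives $\overline c_f\le0$.
\end{proof}

\end{document}
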